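\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nume}{\mathrm{e}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tfin}{\tau^{\mathrm{fin}}}
\newcommand{\tdeg}{\tau^{\mathrm{deg}}}

\title{How many random entries determine a low-rank tensor?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

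\begin{abstract}
We study the completion of a generic $n\times\dots\times n$ tensor of order $k\geq3$ and rank $r$ from uniformly random entries, where $r$ may grow with $n$.
Such a tensor has $r(kn-k+1)$ degrees of freedom.
For it to have finitely many completions, at least this many entries must be observed, and at least $r$ of them must lie in each slice.

We show that, if the entries are revealed in random order, then a.a.s.\ the number of completions becomes finite at the very step when both conditions hold.
This is proved for all $1\leq r\leq n^k/(kn-k+1)-\omega(n)$.
In particular, once $r$ exceeds a constant multiple of $\log n$, exactly $r(kn-k+1)$ random entries suffice.

For these larger ranks, we also show that $kn-k+1$ further entries make the completion unique.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A tensor of low rank has far fewer degrees of freedom than entries, so one may hope to reconstruct it from a small sample of them.
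The most basic question about this \emph{tensor completion} problem is how large a random sample has to be before it determines the tensor, regardless of the cost of computing it.
Counting parameters gives a lower bound.
The purpose of this paper is to show that this bound is attained.

We work in the following setting.
Fix an integer $k\geq3$, on which all constants may depend, and write
\[N\coloneqq n^k\qquad\text{and}\qquad D\coloneqq kn-k+1.\]
A tensor in $(\CC^n)^{\otimes k}$ has \emph{rank at most $r$} if it is a sum of $r$ products $u_1\otimes\dots\otimes u_k$.
These products form a variety of dimension $D$.
A \emph{generic rank-$r$ tensor} is such a sum in which the $rkn$ coordinates of the factors are algebraically independent over $\QQ$; this is almost surely the case if they are independent real or complex Gaussians.
We call the elements of $[n]^k$ \emph{entries}, and sets of entries \emph{patterns}.
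A \emph{slice} consists of all entries with a given value in a given coordinate.

\begin{definition}
A pattern $E$ is \emph{finitely $r$-completable} if a generic rank-$r$ tensor agrees on $E$ with only finitely many tensors of rank at most $r$.
It is \emph{uniquely $r$-completable} if a generic rank-$r$ tensor agrees on $E$ with no other tensor of rank at most $r$.
\end{definition}

Let $e_1,\dots,e_N$ be a uniformly random ordering of the entries, and let $G_m\coloneqq\{e_1,\dots,e_m\}$.
We write $\tfin_r$ for the least $m$ such that $G_m$ is finitely $r$-completable, and $\tdeg_r$ for the least $m$ such that $G_m$ has at least $r$ entries in every slice.
An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

\subsection{Finite completion}

There are two evident obstacles to completion: the sample may have fewer than $rD$ entries, or some slice may have fewer than $r$.
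When $r$ is constant, the second obstacle is the last to disappear, and the problem is well understood.
Indeed, Hamaguchi and Tanigawa~\cite{HT24} proved that $n\log n+rn\log\log n+o(n\log\log n)$ random entries then suffice, even for unique completion, which is optimal up to the coefficient of the second term.
However, the rank of a tensor can be as large as $N/D\sim n^{k-1}/k$, and to our knowledge the sharp threshold had not been determined for ranks which grow even logarithmically.
Our main result gives the exact hitting time in almost the whole range.

\begin{theorem}\label{thm:hitting}
Let $1\leq r=r(n)\leq N/D-\omega(n)$.
Then, a.a.s.\ $\tfin_r=\max\{rD,\tdeg_r\}$.
\end{theorem}

For all but the smallest ranks the first term dominates, so not a single entry is wasted.

\begin{corollary}\label{coro:exact}
There is a constant $A$ such that, if $A\log n\leq r\leq N/D-\omega(n)$, then a uniformly random pattern with exactly $rD$ entries is a.a.s.\ finitely $r$-completable.
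No pattern with fewer entries is.
\end{corollary}

Our proof shares a counting step with the argument by which Espuny D\'iaz and Razafindravola~\cite{EDR24} found the sharp threshold for Hamiltonicity in randomly perturbed graphs of minimum degree close to $n/2$.
They prove a stability statement: until the graph is Hamiltonian, the non-edges which would lengthen a longest cycle (often called \emph{boosters}) are essentially as numerous as in the extremal example.
They then add random edges one at a time and sum the waiting times.
Since the count of boosters loses no constant factor, neither does the threshold.
In our setting, the rank of a Jacobian replaces the length of a longest cycle, and fully observed subtensors are the extremal examples.
We also run a waiting time argument backwards, and this removes the error term altogether.

\subsection{Unique completion}

At the cost of the number of entries needed for one more unit of rank, we obtain uniqueness.

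\begin{theorem}\label{thm:unique}
There is a constant $A$ such that, if $1\leq r\leq N/D-\omega(n)$ and $\max\{(r+1)D,An\log n\}\leq m\leq N$, then a.a.s.\ $G_m$ is uniquely $r$-completable.
\end{theorem}

Thus, for $r\geq A\log n$, the number of random entries needed for unique completion lies between $rD$ and $(r+1)D$.
For example, a generic $n\times n\times n$ tensor of rank $r=n^{3/2}$ is a.a.s.\ determined by $(r+1)(3n-2)$ random entries.

\subsection{Related work}

The matroid approach to generic completion was developed for matrices by Kir\'aly, Theran and Tomioka~\cite{KTT15} (see~\cite{GJJV25} for the threshold when the rank is fixed), and for tensors by Cruickshank, Mohammadi, Nixon and Tanigawa~\cite{CMNT23}.
Sufficient conditions for completing generic tensors from larger samples appear in~\cite{AW17}.
Under incoherence or boundedness assumptions there are results on approximate recovery~\cite{GPY19} and on efficient algorithms~\cite{BM16,PS17}; the latter use roughly $n^{3/2}$ or more entries when $k=3$.
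Our results are not algorithmic.

A closely related problem is the rigidity of random graphs.
Lew, Nevo, Peled and Raz~\cite{LNPR23} found its hitting time in fixed dimension by showing that the matroid closure is dense, finding a large clique in it, and then enlarging this clique.
Peled and Peleg~\cite{PP24} extended this to growing dimensions, in part by taking a union bound over contracted cliques (see also~\cite{KLM26}).
Both ideas have counterparts below.

Finally, the case where every entry is observed is the classical problem of finding the dimensions of secant varieties of Segre varieties~\cite{Lic85,AOP09}.
From this area we borrow an argument of \AA dlandsvik~\cite{Adl87}, in the form used by Blomenhofer and Casarotti~\cite{BC23}.

\section{Proofs}\label{sec:proofs}

We first translate the problem into linear algebra and deal with the lower bounds.
We view entries as the edges of the complete $k$-partite $k$-graph on $V=V_1\cup\dots\cup V_k$, where $|V_i|=n$, so that slices correspond to vertices.
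We write $V(E)$ for the set of vertices covered by a pattern $E$.
A \emph{box} is a pattern $U_1\times\dots\times U_k$ with $U_i\subseteq V_i$, and it is a \emph{$\gamma$-box} if $|U_i|\geq(1-\gamma)n$ for all $i$.
For $x,y\in\CC^V$ and an entry $e$, let $x^e\coloneqq\prod_{v\in e}x(v)$ and $y(e)\coloneqq\sum_{v\in e}y(v)$.

A tuple of points of $\CC^V$ is \emph{generic} if all their coordinates are algebraically independent over~$\QQ$.
Fix generic $x_1,x_2,\dots$
Up to scaling the variables, the derivative at $(x_1,\dots,x_r)$ of the parametrisation $(\sum_{i\leq r}x_i^e)_{e}$ of rank-$r$ tensors is the linear map
\[(y_1,\dots,y_r)\longmapsto\Bigl(\sum_{i=1}^rx_i^e\,y_i(e)\Bigr)_{e\in[n]^k}.\]
Let $\rho_r(E)$ be the rank of the rows of this map indexed by $E$.
This is the rank function of a matroid, which does not depend on the generic points and is invariant under permutations of each $V_i$.
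We write $\cl_r$ for its closure operator.
An entry is a \emph{booster} for $E$ if it lies outside $\cl_r(E)$, and a \emph{coloop} of $E$ is an entry of $E$ which lies in no circuit contained in $E$.
A \emph{flex} of $E$ is a tuple $(y_1,\dots,y_r)$ whose image vanishes on $E$, and hence on $\cl_r(E)$.

Note that $\rho_1(E)$ is the rank of the incidence vectors $a_e\in\{0,1\}^V$ with $e\in E$, that $\rho_1([n]^k)=D$, and that $\rho_{r+s}\leq\rho_r+\rho_s$.
We say that $E$ is \emph{$r$-tight} if $\rho_r(E)=r\rho_1(E)$.
We say that $E$ \emph{pins} a pattern $B$ (at rank $r$) if every flex of $E$ satisfies $y_i(e)=0$ for all $i\leq r$ and $e\in B$.
Thus, $E$ is $r$-tight if and only if it pins itself, and $\rho_r(E)=rD$ if and only if $E$ pins $[n]^k$.

Our assumption on $r$ says that $N-rD=\omega(n^2)$.
In this range $\rho_r([n]^k)=rD$ (see Lemma~\ref{lem:stationary}), so the Jacobian criterion shows that \emph{$E$ is finitely $r$-completable if and only if $\rho_r(E)=rD$}.
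This clearly requires $|E|\geq rD$.
Moreover, if a vertex $v$ has degree less than $r$ in $E$, then $E$ has a non-zero flex supported on $v$, so $E$ does not pin $[n]^k$.
Hence, $\tfin_r\geq\max\{rD,\tdeg_r\}$ always holds.

It remains to prove the upper bounds.
We will use the following fact.
\begin{equation}\label{eq:star}
\text{For any $t\leq r$ distinct entries $f_1,\dots,f_t$, the matrix $(x_i^{f_j})_{j\leq t,\,i\leq r}$ has rank $t$.}
\end{equation}
Indeed, the terms in the expansion of a $t\times t$ minor are distinct monomials.
By considering the columns which belong to a single vertex, it follows that every vertex covered by a circuit of $\rho_r$ has degree greater than $r$ in that circuit.
Whenever we distinguish between ranges of $r$, we pass to subsequences of $n$ without comment.

\subsection{Finite completion}

Most of the work goes into the following theorem.

\begin{theorem}\label{thm:box}
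Let $r=\omega(1)$ satisfy $N-rD=\omega(n^2)$, and fix $\gamma>0$.
Then, a.a.s.\ $G_{rD}$ pins a $\gamma$-box at rank $r$.
\end{theorem}

Let us outline the argument.
We first show that every closed pattern consists of a closed pattern of the rank-one problem and a remainder of controlled size (Lemma~\ref{lem:structure}).
Among the closed patterns of the rank-one problem with $\varphi N$ entries, boxes with equal sides have essentially the smallest rank, namely about $\varphi^{1/k}D$ (Lemma~\ref{lem:grid}).
Now suppose that the closure of our sample contains such a box and little else.
The box contributes about $\varphi^{1/k}rD$ to the rank, and a random entry is a booster with probability about $1-\varphi$.
As $\varphi^{1/k}+1-\varphi>1$, the sample would have more rank than entries, unless $\varphi$ is close to $0$ or to~$1$.
Hence, until a large box is pinned, almost every entry is a booster (Lemma~\ref{lem:boosters}).
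This means that wasted steps are far apart.
On the other hand, circuits are large, and this forces the first two wasted steps to be close together.
So there is no wasted step before a large box is pinned.

Our first tool is \AA dlandsvik's stationarity argument~\cite{Adl87,BC23}.
We include a proof of the version for patterns.

\begin{lemma}\label{lem:stationary}
If $E$ has no coloop with respect to $\rho_{r+D}$, then $E$ is $r$-tight.
In particular, every union of boxes, each with more than $(r+D)D$ entries, is $r$-tight.
\end{lemma}

\begin{proof}
Let $W(x)\coloneqq\{(x^ey(e))_{e\in E}:y\in\CC^V\}$.
Then $\rho_j(E)$ is the dimension of $W(x_1)+\dots+W(x_j)$, and $e$ is a coloop with respect to $\rho_j$ if and only if this sum contains the unit vector of $e$.
Let $b_j\coloneqq\rho_j(E)-\rho_{j-1}(E)$, where $\rho_0\coloneqq0$.
For generic $z_0,\dots,z_j$, the space
\[I(z_1,\dots,z_j)\coloneqq W(z_0)\cap\bigl(W(z_1)+\dots+W(z_j)\bigr)\]
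has dimension $b_1-b_{j+1}$.
In particular, $D\geq b_1\geq b_2\geq\dots\geq0$.

Suppose that $E$ is not $r$-tight, so $b_r<b_1$.
Two consecutive terms among $b_r,\dots,b_{r+D}$ must be equal, say $b_{j+1}=b_{j+2}<b_1$, where $1\leq j<r+D$.
Then $I(z_1,\dots,z_j)$ contains a vector $u\neq0$, and it does not grow when a further generic point is appended.
By symmetry, it does not change when one of $z_1,\dots,z_j$ is replaced by a further generic point.

Let $t\in(\QQ\setminus\{0\})^V$, and choose $w_1,\dots,w_j$ so that $z_0,\dots,z_j,w_1,\dots,w_j$ are generic.
Replace each $z_i$ by $w_i$, one at a time, and then each $w_i$ by the coordinatewise product $tz_i$.
This shows that $u\in W(tz_1)+\dots+W(tz_j)$.
Equivalently, $S\coloneqq W(z_1)+\dots+W(z_j)$ contains $(u_e/t^e)_{e\in E}$.
The functions $t\mapsto1/t^e$ are linearly independent, so $S$ contains the unit vector of every $e$ with $u_e\neq0$.
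Such an $e$ is a coloop with respect to $\rho_j$, and hence with respect to $\rho_{r+D}$, a contradiction.

Finally, a box with more than $(r+D)D$ entries contains a circuit of $\rho_{r+D}$, so by symmetry each of its entries lies in one.
\end{proof}

This gives a description of all closed patterns.
The error term is of order $n^2$, which is negligible compared with $N$ precisely because $k\geq3$.

\begin{lemma}\label{lem:structure}
If $C=\cl_r(C)$, then there is an $r$-tight pattern $F\subseteq C$ with $F=\cl_1(F)$ and
\[r\rho_1(F)+|C\setminus F|\leq\rho_r(C)+D^2.\]
\end{lemma}

\begin{proof}
Let $C'$ be obtained from $C$ by deleting its coloops with respect to $\rho_{r+D}$.
Then $C'$ has no coloops, so it is $r$-tight by Lemma~\ref{lem:stationary}, and
\[r\rho_1(C')+|C\setminus C'|\leq\rho_{r+D}(C')+|C\setminus C'|=\rho_{r+D}(C)\leq\rho_r(C)+D^2.\]
Let $F\coloneqq\cl_1(C')$.
We have $\rho_r(F)\leq r\rho_1(F)=r\rho_1(C')=\rho_r(C')\leq\rho_r(F)$.
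Hence, $F$ is $r$-tight and $F\subseteq\cl_r(C')\subseteq C$.
\end{proof}

We next examine the rank-one problem.
A \emph{zero set} is a pattern of the form $\{e:\sum_{v\in e}y(v)=0\}$, where $y$ maps $V$ to some abelian group.
Every $F$ with $F=\cl_1(F)$ is a zero set: take a general $y\in\CC^V$ orthogonal to all $a_e$ with $e\in F$.
A \emph{$\delta$-grid} is obtained by choosing disjoint \emph{classes} of size at least $\delta n/k$ in each $V_i$, and taking the union of some of the boxes whose sides are classes.
For fixed $\delta>0$, there are $\nume^{O(n)}$ different $\delta$-grids.

\begin{lemma}\label{lem:grid}
Let $F$ be a zero set.
\begin{enumerate}[label=$(\alph*)$]
\item\label{grid:a} If $\gamma<1/(k+1)$ and $|F|\geq(1-\gamma)N$, then $F$ contains a $\gamma$-box.
\item\label{grid:b} For each $\delta>0$, there is a $\delta$-grid $\Gamma\subseteq F$ with $|F\setminus\Gamma|\leq\delta N$ and $\rho_1(\Gamma)\geq k|\Gamma|^{1/k}-k^2/\delta$.
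\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ define $F$.
Once all the vertices of an entry of $F$ outside $V_i$ are given, its vertex in $V_i$ must lie in a prescribed level set of $y$.

In \ref{grid:a}, it follows that each $V_i$ contains a level set $U_i$ of size at least $(1-\gamma)n$.
The box $U_1\times\dots\times U_k$ has more than $\gamma N$ entries, so it meets $F$, and so it is contained in $F$.

For \ref{grid:b}, let the classes be the level sets in each $V_i$ of size at least $\delta n/k$, and let $\Gamma$ consist of the entries of $F$ all of whose vertices lie in classes.
This is a $\delta$-grid, and $|F\setminus\Gamma|\leq k\cdot n^{k-1}\cdot\delta n/k$ by the first observation.
A vector in $\CC^{V(\Gamma)}$ orthogonal to all $a_e$ with $e\in\Gamma$ is constant on each class, and there are at most $k^2/\delta$ classes.
Thus, $\rho_1(\Gamma)\geq|V(\Gamma)|-k^2/\delta$, and $|V(\Gamma)|\geq k|\Gamma|^{1/k}$ by the AM--GM inequality.
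\end{proof}

We need two estimates on how random entries interact with such patterns.
The first will be used for large ranks.

\begin{lemma}\label{lem:uniform}
For each $\delta>0$ there is a constant $A$ such that, if $m\geq An\log n$, then a.a.s.\ every zero set $F$ satisfies $|G_m\cap F|\leq(|F|/N+\delta)m$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the lattice generated by $\{a_e:e\in F\}$, and note that $F=\{e:a_e\in\Lambda\}$.
A maximal linearly independent subset of these generators has at most $kn$ elements.
By Hadamard's inequality, it generates a sublattice of $\Lambda$ of index at most $k^{kn/2}$.
Adding a generator which lies outside the current sublattice at least halves the index.
Hence, $\Lambda$ is generated by $O(n)$ of the $a_e$, and there are $\nume^{O(n\log n)}$ zero sets.
By Hoeffding's inequality for the hypergeometric distribution, each of them violates the bound with probability at most $\nume^{-2\delta^2m}$.
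\end{proof}

The second concerns a fixed pattern which is randomly perturbed.

\begin{lemma}\label{lem:perturb}
Let $H$ be a pattern, $t\geq0$, $0<\delta<1$ and $m\leq\delta N/2$.
With probability at least $1-\nume^{-2\delta^2m}$, either $|\cl_r(H\cup G_m)|>tN$ or $\rho_r(H\cup G_m)\geq\rho_r(H)+(1-t-2\delta)m$.
\end{lemma}

\begin{proof}
We may assume that $t+\delta<1$.
Call step $i\leq m$ bad if $|\cl_r(H\cup G_{i-1})|\leq tN$ and $e_i$ is not a booster for $H\cup G_{i-1}$.
Given the earlier steps, this has probability at most $tN/(N-m)\leq t+\delta$.
So the number of bad steps is dominated by a binomial random variable, and it exceeds $(t+2\delta)m$ with probability at most $\nume^{-2\delta^2m}$.
If $|\cl_r(H\cup G_m)|\leq tN$, then every step which is not bad increases the rank.
\end{proof}

We can now count boosters.
Let $q_i\coloneqq|\cl_r(G_i)\setminus G_i|/(N-i)$ be the proportion of unobserved entries which are not boosters for $G_i$.

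\begin{lemma}\label{lem:boosters}
Let $r$ be as in Theorem~\ref{thm:box}, and fix $\eps,\gamma>0$.
A.a.s., either $G_{rD-1}$ pins a $\gamma$-box, or $q_i\leq\eps$ for all $i<rD$.
\end{lemma}

\begin{proof}
Let $m\coloneqq rD-1$ and $C\coloneqq\cl_r(G_m)$.
Suppose that $q_i>\eps$ for some $i\leq m$, and condition on the process up to the first such $i$.
The $N-m=\omega(1)$ entries outside $G_m$ form a uniformly random subset of those outside $G_i$, and $\cl_r(G_i)\subseteq C$.
So, by Hoeffding's inequality, $q_m>\eps/2$ with conditional probability $1-o(1)$.
It therefore suffices to show that, a.a.s., if $q_m>\eps/2$, then $G_m$ pins a $\gamma$-box.

Assume that $q_m>\eps/2$, and apply Lemma~\ref{lem:structure} to obtain $F\subseteq C$ with
\begin{equation}\label{eq:F}
r\rho_1(F)+|C\setminus F|\leq m+D^2.
\end{equation}
Since $|C|\geq m+\eps(N-m)/2$ and $D^2=o(N-m)$, this gives
\[|F|\geq r\rho_1(F)+\eps(N-m)/3.\]
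We claim that $|F|\geq cN$, where $c\coloneqq\min\{\eps/6,(2k)^{-2}\}$.
This is clear if $m\leq N/2$.
Otherwise, $r\geq n^{k-1}/(2k)$.
A basis of $F$ with respect to $\rho_1$ covers $V(F)$, so $\rho_1(F)\geq|V(F)|/k\geq|F|^{1/k}$.
As $F\neq\varnothing$, we obtain $|F|\geq r^{k/(k-1)}\geq cN$, as claimed.

We may assume that $\gamma<1/(k+1)$.
Choose a constant $0<\delta\leq c/2$, depending only on $c$ and $\gamma$, so small that
\begin{equation}\label{eq:gap}
\varphi^{1/k}>\varphi+5\delta\qquad\text{for all }\varphi\in[c/2,1-\gamma].
\end{equation}
Let $\Gamma\subseteq F$ be given by Lemma~\ref{lem:grid}~\ref{grid:b}, and let $\varphi\coloneqq|\Gamma|/N\geq c/2$.
We will show that, outside an event of probability $o(1)$,
\begin{equation}\label{eq:goal}
r\rho_1(\Gamma)\leq(\varphi+4\delta)m.
\end{equation}

Suppose first that $r\geq n^{3/2}$, so $D^2=o(m)$.
Since $G_m\subseteq C$, it follows from \eqref{eq:F} and Lemma~\ref{lem:uniform} that
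\[r\rho_1(\Gamma)\leq r\rho_1(F)\leq m-|G_m\setminus F|+D^2=|G_m\cap F|+D^2\leq(\varphi+2\delta)m+D^2,\]
which implies \eqref{eq:goal}.

Suppose now that $r<n^{3/2}$, so $(r+D)D=o(N)$.
By \eqref{eq:F} we have $|C|\leq(\varphi+2\delta)N$, and $\Gamma$ is $r$-tight by Lemma~\ref{lem:stationary}.
As $m=\omega(n)$, a.a.s.\ the conclusion of Lemma~\ref{lem:perturb} holds simultaneously for all $\nume^{O(n)}$ $\delta$-grids $H$, with $t=|H|/N+2\delta$.
Since $\cl_r(\Gamma\cup G_m)=C$, we deduce that
\[m\geq\rho_r(C)\geq r\rho_1(\Gamma)+(1-\varphi-4\delta)m,\]
which is \eqref{eq:goal}.

Now $\rho_1(\Gamma)\geq kn\varphi^{1/k}-O(1)$ and $m<rkn$, so \eqref{eq:goal} yields $\varphi^{1/k}\leq\varphi+5\delta$.
By \eqref{eq:gap}, we have $\varphi>1-\gamma$, and so $F$ contains a $\gamma$-box by Lemma~\ref{lem:grid}~\ref{grid:a}.
Every flex of $G_m$ is a flex of $F\subseteq C$, and $F$ pins itself.
Hence, $G_m$ pins this box.
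\end{proof}

One more ingredient is needed: a standard bound on the local density of random patterns.
It applies to $G_m$ with $\mu=m/n$.

\begin{lemma}\label{lem:sparse}
Fix $a>0$ and let $\mu=\omega(1)$.
Let $G$ be a random pattern which, for every $t$, contains any $t$ given entries with probability at most $(\mu/n^{k-1})^t$.
A.a.s., for every $X\subseteq V$ with $1\leq|X|\leq an/\nume$, fewer than $a\mu|X|$ entries of $G$ have at least two vertices in $X$.
\end{lemma}

\begin{proof}
If $|X|=u$, then at most $u^2n^{k-2}/2$ entries have at least two vertices in $X$.
Thus, the probability of failure is at most
\[\sum_{1\leq u\leq an/\nume}\Bigl(\frac{\nume kn}{u}\Bigr)^u\Bigl(\frac{\nume u}{2an}\Bigr)^{a\mu u}\leq\sum_{u\geq1}\Bigl(\frac{\nume^2k}{2a}\,2^{1-a\mu}\Bigr)^u=o(1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Let $R\coloneqq rD$.
A circuit covering $u$ vertices has more than $ru/k$ entries, by \eqref{eq:star}.
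Applying Lemma~\ref{lem:sparse} with $a=1/k^2$ and $\mu=R/n\leq kr$, we see that a.a.s.\ every circuit in $G_R$ covers more than $n/(\nume k^2)$ vertices.
It then has at least $\beta R$ entries, where $\beta\coloneqq1/(\nume k^4)$.

Fix $\eps>0$ and a positive integer $K$.
Call step $i$ \emph{wasted} if $e_i\in\cl_r(G_{i-1})$, and \emph{unlucky} if it is wasted and $q_{i-1}\leq\eps$.
Given the earlier steps, each step is unlucky with probability at most $\eps$.
Let $\sigma$ be the first wasted step, which is a stopping time.

Suppose that $G_R$ pins no $\gamma$-box.
Then $\rho_r(G_R)<R$, so $\sigma\leq R$.
By Lemma~\ref{lem:boosters}, outside an event of probability $o(1)$, all wasted steps up to time $R$ are unlucky.
Therefore, one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item one of the steps $R-K+1,\dots,R$ is unlucky;
\item one of the steps $\sigma+1,\dots,\sigma+K$ is unlucky;
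\item $\sigma\leq R-K$ and none of the steps $\sigma+1,\dots,\sigma+K$ is wasted.
\end{enumerate}
Each of (i) and (ii) has probability at most $K\eps$.

To bound the probability of (iii), we look at the process backwards.
For $i\leq R$, let $\mathcal{A}_i$ be the event that $G_i$ contains exactly one circuit and this circuit has at least $\beta R$ entries.
Given $G_i$, the last entry $e_i$ is uniformly distributed in $G_i$.
If $\mathcal{A}_i$ holds and $e_i$ lies in the circuit, then $\sigma=i$.
Hence, $\PP[\sigma=i]\geq\beta\,\PP[\mathcal{A}_i]$, and summing over $i$ shows that the expected number of events $\mathcal{A}_i$ which occur is at most $1/\beta$.
If (iii) holds and all circuits in $G_R$ have at least $\beta R$ entries, then $\mathcal{A}_\sigma,\dots,\mathcal{A}_{\sigma+K}$ all occur.
By Markov's inequality, (iii) has probability at most $1/(\beta K)+o(1)$.

Altogether, the probability that $G_R$ pins no $\gamma$-box is at most $2K\eps+1/(\beta K)+o(1)$.
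This can be made arbitrarily small by choosing first $K$ and then $\eps$.
\end{proof}

To pass from a large box to the whole tensor, we use expansion.
We say that a pattern is \emph{$(r,\gamma)$-expanding} if every $X\subseteq V$ with $1\leq|X|\leq\gamma n$ contains a vertex $v$ which lies in at least $r$ entries of the pattern having no other vertex in $X$.
Such a pattern has minimum degree at least $r$.
The proof of the next lemma follows the usual treatment of low-degree vertices in random graph processes (see~\cite{Bol01}).

\begin{lemma}\label{lem:expand}
There are constants $A,A',\gamma>0$ such that the following hold for $1\leq r\leq N/D$.
\begin{enumerate}[label=$(\alph*)$]
\item\label{exp:a} If $r\geq A\log n$, then a.a.s.\ $G_{rD}$ is $(r,\gamma)$-expanding.
\item\label{exp:b} If $r<A\log n$, then a.a.s.\ $\tdeg_r\leq2A'n\log n$ and $G_{\tdeg_r}$ is $(r,\gamma)$-expanding.
\end{enumerate}
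\end{lemma}

\begin{proof}
For \ref{exp:a}, each vertex has expected degree $rD/n\geq2.9r$ in $G_{rD}$.
If $A$ is large, Chernoff's inequality shows that a.a.s.\ all degrees are at least $2r$.
By Lemma~\ref{lem:sparse} with $a=1/k^2$, a.a.s.\ for every non-empty $X$ of size at most $n/(\nume k^2)$, fewer than $r|X|/k$ entries have at least two vertices in $X$.
Some $v\in X$ lies in fewer than $r$ of these, as required.

For \ref{exp:b}, generate the process by giving the entries independent uniform labels in $[0,1]$, and let $G(p)$ consist of the entries with label at most $p$.
Let $B_p$ be binomial with parameters $n^{k-1}$ and $p$.
Choose $A'$ so large that $p_+\coloneqq\mu/n^{k-1}$, with $\mu\coloneqq A'\log n$, satisfies $\PP[B_{p_+}<r]\leq n^{-2}$.
Define $p_-<p_+$ by $\PP[B_{p_-}<r]=n^{-0.9}$.
The degrees of the vertices in $V_1$ are independent, so a.a.s.\ $G(p_-)\subseteq G_{\tdeg_r}\subseteq G(p_+)$.
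Also, a.a.s.\ $|G(p_+)|\leq2\mu n$.

Let $j\coloneqq\lceil\theta\log n\rceil$, and call a vertex \emph{small} if its degree in $G(p_-)$ is less than $r+j$.
Since $\PP[B_{p_-}=r-1+i]\leq\PP[B_{p_-}=r-1]\,(2\mu)^i/i!$, for a sufficiently small constant $\theta>0$ we have
\[\PP[B_{p_-}<r+j]\leq n^{-0.9}(2\nume\mu/j)^j\leq n^{-0.8}.\]
We claim that a.a.s.\ $G(p_+)$ has the following two properties:
\begin{enumerate}[label=(\roman*)]
\item no two vertices lie together in three entries;
\item no two small vertices lie in the same entry or in two intersecting entries.
\end{enumerate}
The expected number of violations of (i) is $O(n^2(\mu/n)^3)=o(1)$.
For (ii), the expected number of choices of one entry, or two intersecting entries, of $G(p_+)$ together with two of their vertices $u,v$ is $O(n\mu^2)$.
Given such a choice, ignore the chosen entries and all entries containing both $u$ and $v$.
The remaining degrees of $u$ and $v$ in $G(p_-)$ are independent.
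Each is less than $r+j$ with probability at most $2n^{-0.8}$, because $O(n^{k-2})$ given entries are unconditionally all absent from $G(p_-)$ with probability at least $1/2$.
As $n\mu^2n^{-1.6}=o(1)$, the claim follows.

Suppose that $X$ witnesses that $G_{\tdeg_r}$ is not $(r,\gamma)$-expanding, and let $X'$ be the set of vertices of $X$ which are not small.
Every vertex of $X$ has degree at least $r$, so it shares an entry with another vertex of $X$.
Thus, $X'\neq\varnothing$ by (ii).
Each $v\in X'$ lies in more than $j$ entries which contain another vertex of $X$, and by (i) and (ii) at most two of these contain a small vertex.
Hence, at least $(j-1)|X'|/k$ entries of $G(p_+)$ have at least two vertices in $X'$.
If $\gamma$ is small enough, this a.a.s.\ does not happen, by Lemma~\ref{lem:sparse} with $a=\theta/(2kA')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting} and Corollary~\ref{coro:exact}]
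Let $m\coloneqq\max\{rD,\tdeg_r\}$, and let $A$ and $\gamma$ be as in Lemma~\ref{lem:expand}.
Then a.a.s.\ $G_m$ is $(r,\gamma)$-expanding, and if $r\geq A\log n$, then a.a.s.\ $m=rD$.

We claim that a.a.s.\ $G_m$ pins a $(\gamma/k)$-box at rank $r$.
Let $r_0\coloneqq\lfloor(\log n)/(2k)\rfloor$.
If $r\geq r_0$, this follows from Theorem~\ref{thm:box}.
If $r<r_0$, then a.a.s.\ $r_0D\leq(n\log n)/2\leq\tdeg_1\leq m$ by the coupon collector bound, so a.a.s.\ $G_m$ pins such a box at rank $r_0$.
A flex at rank $r$, padded with zeros, is a flex at rank $r_0$, so the claim holds in this case too.

Let $U_1\times\dots\times U_k$ be the pinned box, and let $(y_1,\dots,y_r)$ be a flex of $G_m$.
Each $y_i$ is constant on each $U_\ell$, and these $k$ constants sum to zero.
Subtracting them on the respective parts $V_\ell$ does not change any $y_i(e)$, so we may assume that all $y_i$ vanish on $U_1\cup\dots\cup U_k$.
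Let $X$ be the set of vertices at which some $y_i$ is non-zero, so $|X|\leq\gamma n$.
If $X\neq\varnothing$, then some $v\in X$ lies in $r$ entries $e\in G_m$ with no other vertex in $X$.
For each of these we have $\sum_ix_i^ey_i(v)=0$, so $y_1(v)=\dots=y_r(v)=0$ by \eqref{eq:star}, a contradiction.
Hence, $G_m$ pins $[n]^k$, and so it is finitely $r$-completable.
\end{proof}

\subsection{Unique completion}

As in~\cite{CMNT23,HT24}, we deduce uniqueness at rank $r$ from finiteness at rank $r+1$ by means of the following result.
Recall that the \emph{Gauss map} of a projective variety sends each smooth point to its embedded tangent space.

\begin{lemma}[{Massarenti and Mella~\cite{MM24}}]\label{lem:MM}
Let $\mathcal{X}\subseteq\PP^{m-1}$ be an irreducible complex variety of dimension $D-1$ which is not contained in a hyperplane and whose Gauss map is generically finite.
Suppose that $(r+1)D\leq m$ and that the $(r+1)$-th secant variety of $\mathcal{X}$ has dimension $(r+1)D-1$.
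Then, a general point of the $r$-th secant variety lies in the span of exactly one set of $r$ points of $\mathcal{X}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $E\coloneqq G_m$, let $\gamma<1/(k+1)$ be small enough for Lemma~\ref{lem:expand}, and let $\delta>0$ be sufficiently small in terms of $\gamma$.
If $A$ is large, then a.a.s.\ $\rho_{r+1}(E)=(r+1)D$ by Theorem~\ref{thm:hitting} and Lemma~\ref{lem:expand}, the pattern $E$ is $(2,\gamma)$-expanding, and the conclusion of Lemma~\ref{lem:uniform} holds.
Assume all of this, and note that $\rho_1(E)=D$.

We will twice use the following observation.
Let $F$ be a zero set which contains a $(\gamma/k)$-box, and let $B\subseteq F$ be a maximal box containing that one.
If $B\neq[n]^k$, then by expansion there are a vertex $v\notin V(B)$ and two entries $e,e'\in E$ through $v$ whose other vertices lie in $V(B)$.
Neither of them lies in $F$, as otherwise $v$ could be added to $B$.
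Moreover, replacing $v$ in both by the same vertex of $V(B)$ shows that $a_e-a_{e'}$ lies in the span of $\{a_f:f\in B\}$.

First, we claim that the only zero set $F$ containing $E$ is $[n]^k$.
Indeed, $|F|\geq(1-\delta)N$ by Lemma~\ref{lem:uniform}, so $F$ contains a $(\gamma/k)$-box by Lemma~\ref{lem:grid}~\ref{grid:a}, and the observation applies.

Second, we claim that there is no partition of $E$ into non-empty sets $E_1,E_2$ with $\rho_1(E_1)+\rho_1(E_2)=D$.
Suppose otherwise, and let $F_i\coloneqq\cl_1(E_i)$ and $\varphi_i\coloneqq\max\{|F_i|/N-\delta,0\}$.
By Lemma~\ref{lem:uniform} and Lemma~\ref{lem:grid}~\ref{grid:b},
\[\varphi_1+\varphi_2\geq1-4\delta\qquad\text{and}\qquad\varphi_1^{1/k}+\varphi_2^{1/k}\leq1+o(1).\]
As $\delta$ is small, we may assume that $\varphi_1\geq1-\gamma/k$, so $F_1$ contains a $(\gamma/k)$-box.
Since $\rho_1(F_1)<D$, the observation gives $e,e'\in E_2$ such that the non-zero vector $a_e-a_{e'}$ lies in the span of $\{a_f:f\in E_1\}$.
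This contradicts $\rho_1(E_1)+\rho_1(E_2)=\rho_1(E)$.

Now let $\mathcal{X}\subseteq\PP^{m-1}$ be the closure of the set of points $(x^e)_{e\in E}$.
It is irreducible, has dimension $\rho_1(E)-1=D-1$, and lies in no hyperplane, since the monomials are distinct.
Its $(r+1)$-th secant variety has dimension $\rho_{r+1}(E)-1=(r+1)D-1$.
To check the condition on the Gauss map (compare~\cite{FI17}), let $L\coloneqq\{(y(e))_{e\in E}:y\in\CC^V\}$.
The tangent space at a point with non-zero coordinates is obtained by multiplying $L$ coordinatewise by that point.
Hence, a direction $g\in L$ is in the kernel of the differential of the Gauss map if and only if $gL\subseteq L$.
In that case, $L$ is closed under multiplication by all polynomials in $g$, and so by the indicator function of a level set $E_1\subseteq E$ of $g$.
This gives $\rho_1(E_1)+\rho_1(E\setminus E_1)=D$, so $g$ is constant by the second claim.
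Constant functions only rescale the point, so the Gauss map is generically finite, and Lemma~\ref{lem:MM} applies.

Finally, suppose that $\sum_{i\leq r}x_i^e=\sum_{i\leq r}z_i^e$ for all $e\in E$, where $z_1,\dots,z_r\in\CC^V$ are arbitrary.
The left-hand side defines a general point of the $r$-th secant variety of $\mathcal{X}$.
This point does not lie on the $(r-1)$-th secant variety, and the vectors $(x_i^e)_{e\in E}$ are linearly independent by \eqref{eq:star}.
By Lemma~\ref{lem:MM}, after reordering we have $z_i^e=x_i^e$ for all $i$ and all $e\in E$.
Since $E$ covers $V$, no coordinate of $z_i$ is zero.
Thus, $\{e:z_i^e=x_i^e\}$ is a zero set, over the multiplicative group of $\CC$, which contains $E$.
By the first claim it is $[n]^k$, so the two tensors are equal.
\end{proof}

\section{Open problems}

Theorem~\ref{thm:hitting} leaves out the ranks within $O(n)$ of $N/D$.
There, the error term in Lemma~\ref{lem:structure} is at least comparable to the number of unobserved entries, and our count of boosters breaks down.
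We do not expect the answer to change.

\begin{conjecture}\label{conj:all}
The conclusion of Theorem~\ref{thm:hitting} holds for all $1\leq r\leq N/D$.
\end{conjecture}

This would imply that $\rho_r([n]^k)=rD$ for all such $r$ and large $n$.
That statement is a theorem of Lickteig~\cite{Lic85} for $k=3$, and for larger $k$ it is part of a conjecture of Abo, Ottaviani and Peterson~\cite{AOP09}.

For unique completion, Theorem~\ref{thm:unique} leaves a gap of $D$ entries when $r$ is large.
After $rD$ steps there are finitely many completions, and it seems likely that a single further entry distinguishes the true one from all the others.

\begin{conjecture}\label{conj:unique}
Let $1\leq r\leq N/D-\omega(n)$ and $m=\max\{rD+1,\tdeg_r\}$.
Then, a.a.s.\ $G_m$ is uniquely $r$-completable.
\end{conjecture}

Lastly, the proofs of the first assertion of Lemma~\ref{lem:stationary} and of Lemma~\ref{lem:structure} only use that the entries of a rank-one tensor are distinct monomials.
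They therefore apply to symmetric tensors, and to tensors whose sides have different lengths.
It would be interesting to find the hitting times in these settings, especially when the sides are so unequal that $D^2$ is no longer small compared with the number of entries.

\end{document}
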